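\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\demph}[1]{{\sl #1}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\lead}{in}

\title{Nodal domains of paired fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
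 We study two species of fermions, in equal numbers and in dimension at least two, that attract each other
 through a potential of positive type.
 When this potential is radial and not constant, we show that the ground state has exactly two nodal domains,
 whatever the external potential, the strength of the interaction, and the number $N\geq 2$ of pairs.
 This proves the two nodal domains conjecture of Ceperley and Mitas for these systems.
 Attractive Fermi gases and symmetric electron--hole systems with Coulomb forces are examples.
 The method also applies to the thermal density matrix of interacting spin-polarized fermions.
\end{abstract}

\maketitle

\section*{Introduction}

A real wave function of several fermions changes sign when two particles of the same species are exchanged.
Its nodal domains are the connected components of the set where it does not vanish, so there are at least two
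of them.
They matter in computation, as the fixed-node quantum Monte Carlo method solves the Schr\"odinger equation in a
nodal domain of a trial function.
On a line, $N$ identical fermions cannot pass each other without crossing a node, and there are at least $N!$
nodal domains.
In higher dimensions collisions have codimension at least two and no longer separate the configuration space.

Ceperley~\cite{Cep} proved that the nodal domains of a ground state are permuted transitively by exchanges of
particles.
He also found numerically that there are only two for spin-polarized free fermions in dimensions two and
three, with up to 200 particles.
This led to the \demph{two nodal domains conjecture}, that two is the number for fermionic ground states in
dimension at least two, apart from degenerate situations~\cite{BM,Br,MitasI}.
One such situation is that of two species that do not interact, where a product wave function has at least
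four nodal domains.
Interactions are expected to merge these into two, as was observed for the beryllium atom in~\cite{BCR}.

Mitas~\cite{MitasI,MitasII} proved the conjecture for closed shells of independent spin-polarized fermions in a
harmonic well, in a box, on a torus, and on a sphere.
For two species he showed, under some conditions, that the four domains merge for variational wave functions of
Bardeen--Cooper--Schrieffer type.
He listed symmetry, strong interactions, and degeneracy at the Fermi level as possible causes of failure.
The published proofs that we know concern independent particles, a few particles in very symmetric states, or
trial functions.
The preprint~\cite{Wei} asserts a maximality property of nodal domains for very general Hamiltonians.
We do not use it, and Remark~\ref{R:strip} shows that the number two does require a hypothesis.

We prove the conjecture for the exact ground state of $N+N$ fermions of equal mass when the force between the
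two species is an attraction of positive type, which means that it is given by a potential $-w$ where $w$ has a
nonnegative Fourier transform.
The two species have the same external potential and the same internal pair interaction.
These are arbitrary up to mild bounds, and Coulomb singularities are allowed.
There is no assumption that the coupling is weak or that any potential is generic.
For radial $w$ the answer is complete: every real ground state has two nodal domains if and only if $w$ is not
constant.
The result covers finite-range models of the superfluid Fermi gas, such as that of~\cite{CCPS}, in a trap or in
a periodic box.
It also covers electrons and holes of equal mass with their full Coulomb interaction.

The involution that interchanges the species lets us regard a wave function $\Psi(X,Y)$ as the kernel of a
self-adjoint operator.
By the spin reflection positivity that Lieb~\cite{Lieb} introduced for the Hubbard model, the ground state is a
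positive operator.
We show that it dominates a smoothed copy of itself, and deduce that at each point $(X,X)$ it vanishes to exactly
the order required by the Pauli principle.
Where no two particles of $X$ coincide this gives $\Psi(X,X)>0$, so that pairs may be exchanged without
crossing a node.
Where three coincide it gives a cyclic exchange of three particles of one species, as in Ceperley's test for
connectivity~\cite{Cep}.
These exchanges generate all even permutations.

We do not settle the conjecture for atoms and molecules, where the two species repel and reflection positivity
is not available.
Two other questions remain.
Does the result hold when the species have different numbers of particles?
Does it persist in the limit of zero-range attraction?

Section~\ref{S:kernels} proves Theorem~\ref{Th:kernel} on the nodal domains of positive kernels.
In Section~\ref{S:ground} we apply it to ground states and obtain our main results, Theorem~\ref{Th:main} and
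Corollary~\ref{C:radial}.
Section~\ref{S:density} applies it to the density matrix of one species, where repulsive forces are allowed.

\section{Positive kernels and exchanges}\label{S:kernels}

Our reference for Schr\"odinger operators is Simon's survey~\cite{Simon}.
The letter $C$ denotes a positive constant that may change from line to line.

\subsection{Leading terms}\label{SS:leading}

A solution of a Schr\"odinger equation is asymptotic at each point to a harmonic polynomial.
This goes back to Bers~\cite{Bers}, and for Coulomb potentials see~\cite{HHS}.
We need a version with uniform bounds, which we prove by the usual method.

Let $\BB$ be the open unit ball in $\RR^n$, where $n\geq 3$.
A \demph{Coulomb weight} is a function
\[
   \omega(z)\ =\ \sum_L \dist(z,L)^{-1}\,,
\]
where $L$ runs over a finite set of linear subspaces of codimension at least two, one of which is $\{0\}$.
It is homogeneous of degree $-1$, integrable on the unit sphere, and at least $1$ on $\BB$.
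Its integral over any ball of radius $r$ is at most $Cr^{n-1}$.
Summing over dyadic shells gives
 \begin{equation}\label{Eq:Kato}
   \int_{|y-z|<r} |y-z|^{2-n}\,\omega(y)\,dy\ \leq\ Cr
   \qquad\mbox{for all $z\in\RR^n$ and $r>0$}\,.
 \end{equation}
Let $\Phi(z)=-c_n|z|^{2-n}$ be the fundamental solution of the Laplacian.
If $F$ vanishes outside of $\BB$ and $|F|\leq\omega$, then~\eqref{Eq:Kato} implies that $\Phi*F$ is continuous
and bounded by $C$.
Its gradient is square integrable, as $\int|F|\,(|\Phi|*|F|)$ is finite.

\begin{lemma}\label{L:potential}
 Let $m\geq 0$ be an integer.
 Suppose that $f$ is continuous on $\BB$ with $|f|\leq 1$, and that the distribution $\Delta f$ is a function
 with $|\Delta f|\leq\omega(z)|z|^{m-1/2}$.
 Then there is a unique polynomial $P$ of degree at most $m$ with $f-P=O(|z|^{m+1/2})$, and on $\BB$ we have
\[
    |P(z)|\ \leq\ C \qquad\mbox{and}\qquad |f(z)-P(z)|\ \leq\ C|z|^{m+1/2}\,,
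\]
 where $C$ depends only upon $\omega$ and $m$.
\end{lemma}

\begin{proof}
 Uniqueness is clear.
 Let $\Phi_m(z,y)$ be the Taylor polynomial of degree $m$ at $z=0$ of the function $z\mapsto\Phi(z-y)$.
 It is harmonic in $z$, and its term of degree $j$ is bounded by $C|z|^j|y|^{2-n-j}$.
 Set
\[
   R(z)\ :=\ \int_\BB \bigl(\Phi(z-y)-\Phi_m(z,y)\bigr)\,\Delta f(y)\,dy\,.
\]
 We claim that $|R(z)|\leq C|z|^{m+1/2}$.
 For $|y|\geq 2|z|$ the difference in the integrand is bounded by $C|z|^{m+1}|y|^{1-n-m}$, so this region
 contributes at most $C|z|^{m+1}\int_{2|z|}^\infty r^{-3/2}dr$.
 For $|y|<2|z|$ we estimate each term separately.
 The term of degree $j$ in $\Phi_m$ contributes at most $C|z|^j\int_0^{2|z|}r^{m-j-1/2}dr$.
 Where $|y|<|z|/2$, the term $\Phi(z-y)$ has the same bound as the term of degree $0$.
 Where $|z|/2\leq|y|<2|z|$, it contributes at most $C|z|^{m-1/2}|z|$, by~\eqref{Eq:Kato}.
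 This proves the claim.

 The function $f-R$ is harmonic on $\BB$ and bounded by $C$.
 Its Taylor polynomial $P$ of degree $m$ has the required properties, by the interior estimates for harmonic
 functions.
\end{proof}

A real function $V$ on an open subset of $\RR^n$ or of a flat torus is \demph{Coulombic} if for each point
$Z_0$ there is a Coulomb weight $\omega$ with $|V(Z_0+z)|\leq C\omega(z)$ for small $z$.
A function $f$ is \demph{$V$-smooth} if the distributions
\[
   f_0\ :=\ f\,,\qquad f_{j+1}\ :=\ -\Delta f_j+Vf_j \quad (j\geq 0)
\]
are all locally bounded functions.
Each $f_j$ is then continuous, as locally it differs by a harmonic function from a potential $\Phi*F$ as above.

Let $\Gamma$ be a finite group of orthogonal transformations of $\RR^n$ with a character
$\sgn\colon\Gamma\to\{\pm1\}$.
A function is \demph{alternating} if $f(\sigma z)=\sgn(\sigma)f(z)$ for $\sigma\in\Gamma$.
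Let $\delta$ be the least degree of a nonzero alternating polynomial, and let $\calA$ be the space of
alternating polynomials of degree at most $\delta$.
By the minimality of $\delta$, its elements are homogeneous of degree $\delta$ and harmonic.

\begin{lemma}\label{L:leading}
 Suppose that $V$ is $\Gamma$-invariant with $|V|\leq\omega$ on $\BB$.
 Let $f$ be alternating and $V$-smooth on $\BB$, with $|f_j|\leq 1$ for $j\leq\delta+1$.
 Then there is a unique $P\in\calA$ such that on $\BB$,
\[
    |P(z)|\ \leq\ C \qquad\mbox{and}\qquad |f(z)-P(z)|\ \leq\ C|z|^{\delta+1/2}\,,
\]
 where $C$ depends only upon $\omega$ and $\delta$.
\end{lemma}

\begin{proof}
 Let $0\leq m\leq\delta$, and suppose that $|f_j|\leq C|z|^{m-1/2}$ for $j\leq\delta+1-m$.
 This holds when $m=0$.
 For $j\leq\delta-m$ we then have
\[
   |\Delta f_j|\ =\ |Vf_j-f_{j+1}|\ \leq\ C\omega(z)|z|^{m-1/2}\,.
\]
 Lemma~\ref{L:potential} gives a polynomial $P_j$ of degree at most $m$ with $|P_j|\leq C$ and
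 $|f_j-P_j|\leq C|z|^{m+1/2}$.
 As $f_j$ is alternating and $P_j$ is unique, $P_j$ is alternating.
 If $m<\delta$, then $P_j=0$ and our supposition holds for $m+1$.
 When $m=\delta$, take $P=P_0$.
\end{proof}

Call $\lead(f):=P$ the \demph{leading term} of $f$.
It depends linearly on $f$, and it may be zero.
If $V$ is Coulombic near $Z_0$, then the dilated potential $V_r(z):=r^2V(Z_0+rz)$ satisfies
 \begin{equation}\label{Eq:dilation}
    |V_r|\ \leq\ Cr\omega \qquad\mbox{on $\BB$, for small $r>0$}\,.
 \end{equation}
Thus Lemma~\ref{L:leading} applies, after a dilation, at any point of a $\Gamma$-invariant Coulombic potential
that is fixed by $\Gamma$.

\subsection{Fermions of one species}\label{SS:one}

Fix integers $d\geq 2$ and $N\geq 2$.
Let $M$ be $\RR^d$ or a flat torus of dimension $d$, and write $|x|$ for the distance from $x\in M$ to the
origin.
Let $\Omega\subset M$ be a nonempty connected open set, which may be all of $M$.
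The symmetric group $S_N$ acts on configurations $X=(x_1,\dotsc,x_N)\in\Omega^N$.
The set $\Conf\subset\Omega^N$ of configurations of distinct points is connected, as its complement is a finite
union of closed submanifolds of codimension $d$.

We consider potentials
 \begin{equation}\label{Eq:U}
   U(X)\ =\ \sum_i v(x_i)\ +\ \sum_{i<j}u(x_i-x_j)\,,
 \end{equation}
where $v$ and $u$ are real measurable functions on $M$.
The \demph{external potential} $v$ is the sum of a function that is locally bounded and bounded below and a
function bounded in absolute value by a finite sum $C\sum_a|x-a|^{-1}$.
The \demph{pair potential} $u$ is even and satisfies
 \begin{equation}\label{Eq:pair}
    |u(x)|\ \leq\ C(1+|x|^{-1})\,.
 \end{equation}
Then $U$ is Coulombic and $S_N$-invariant.
By~\eqref{Eq:Kato} its singular terms lie in the Kato class, so they are form bounded relative to $-\Delta$
with relative bound zero.

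Let $h=-\Delta+U$ be the self-adjoint operator on $L^2(\Omega^N)$ with Dirichlet conditions.
Its quadratic form $q$ has domain $\{f\in H^1_0(\Omega^N)\mid \int|U||f|^2<\infty\}$, and
$C_c^\infty(\Omega^N)$ is a core for $q$.
Adding a constant to $v$, we assume that $h\geq 0$.
We use two known facts, in which $n=dN$.
For the first, see~\cite[\S B.7]{Simon} and~\cite{BHL}; the case of a torus follows by summing over the lattice.
For the second, see~\cite[\S 3]{CS}.

\begin{proposition}\label{P:known}
 The operator $h$ has the following properties.
 \begin{enumerate}
  \item The semigroup $e^{-th}$ has a symmetric kernel $K_t(X,Y)\geq 0$, given by the Feynman--Kac formula.
        It is continuous on $(0,\infty)\times\Omega^N\times\Omega^N$, and
\[
   K_t(X,Y)\ \leq\ Ct^{-n/2}\exp\bigl(-|X-Y|^2/(Ct)\bigr)\qquad\mbox{for }0<t\leq 1\,.
\]
  \item For $f\in L^2(\Omega^N)$, the function $\cos(s\sqrt{h})f$ is supported within distance $|s|$ of the
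        support of $f$.
 \end{enumerate}
\end{proposition}

By the first property, $e^{-th}$ for $t>0$ and $(1+h)^{-j}$ for $j>n/4$ are bounded from $L^2$ to $L^\infty$.

Let $\calF\subset L^2(\Omega^N)$ be the space of complex functions that are alternating under $S_N$.
Let $\calD\subset\calF$ consist of those in the domain of every power of $h$, with the topology given by the
seminorms $\|h^jf\|$.
Every $f\in\calD$ is $U$-smooth, and $\|h^jf\|_\infty$ is a continuous seminorm on $\calD$.
By the spectral theorem, $e^{-th}\colon\calF\to\calD$ is continuous with dense image for $t>0$.

Given $X_0\in\Omega^N$, let $\Gamma\subset S_N$ be its stabilizer, which acts on the displacements
$z=X-X_0$.
Write $\delta(X_0)$ and $\calA(X_0)$ for the degree and the space of Subsection~\ref{SS:leading}.
If $X_0\in\Conf$, then $\delta(X_0)=0$ and the leading term of a function is its value.
At the other extreme, where all particles coincide, the coefficients of the leading term of a determinant of
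smooth orbitals are generalized Wronskians of those orbitals.

\begin{lemma}\label{L:onto}
 For every $X_0\in\Omega^N$, the map $\lead\colon\calD\to\calA(X_0)$ is continuous and surjective.
\end{lemma}

\begin{proof}
 Continuity follows from the bound in Lemma~\ref{L:leading}.
 For surjectivity, we first construct local solutions with a given leading term.
 Write $\delta=\delta(X_0)$ and $U_r(z)=r^2U(X_0+rz)$.
 By~\eqref{Eq:dilation}, the operator $\phi\mapsto\Phi*(\one_\BB U_r\phi)$ has norm $O(r)$ on $L^\infty(\BB)$,
 and it commutes with $\Gamma$.
 For small $r$ and $P\in\calA(X_0)$ with $|P|\leq 1$ on $\BB$, there is therefore a unique bounded solution of
\[
    \phi\ =\ P\ +\ \Phi*(\one_\BB U_r\phi)\,.
\]
 It is alternating and continuous, lies in $H^1(\BB)$, and satisfies $|\phi-P|\leq Cr$.
 Since $P$ is harmonic, $\Delta\phi=U_r\phi$.
 By Lemma~\ref{L:leading}, $|\phi|\leq C|z|^\delta$ with $C$ independent of $r$, and so
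 $|\Delta(\phi-P)|\leq Cr\omega(z)|z|^{\delta-1/2}$.
 Lemma~\ref{L:potential} now gives $|\lead(\phi)-P|\leq Cr$ on $\BB$.
 Hence the linear map $P\mapsto\lead(\phi)$ is an automorphism of $\calA(X_0)$ when $r$ is small.

 Fix such an $r$, small enough that the balls of radius $r$ around the points of the orbit of $X_0$ are disjoint.
 Multiply $\phi((X-X_0)/r)$ by a smooth radial cutoff that has compact support in the ball around $X_0$ and
 equals $1$ near $X_0$.
 Extend the product to a function $f\in\calF$ supported in these balls.
 Then $f$ lies in the domain of $q$, and $-\Delta f+Uf$ is square integrable and vanishes near $X_0$.
 Thus $f$ is in the domain of $h$ and $hf=0$ near $X_0$.
 The leading terms of these functions $f$ fill $\calA(X_0)$.

 It remains to replace $f$ by an element of $\calD$.
 We have
\[
   \cos(s\sqrt{h})f\ -\ f\ =\ -\int_0^s (s-\tau)\cos(\tau\sqrt{h})\,hf\;d\tau\,.
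\]
 By Proposition~\ref{P:known}(2), there is an $\eps>0$ such that this vanishes on a fixed ball around $X_0$ for
 $|s|<\eps$.
 Choose $\eta\in C_c^\infty(-\eps,\eps)$ with integral $1$.
 Then $\int\eta(s)\cos(s\sqrt{h})f\,ds$ equals $f$ near $X_0$.
 It lies in $\calD$, because the Fourier transform of $\eta$ decays faster than any power.
\end{proof}

\subsection{Nodal domains of positive kernels}\label{SS:positive}

The group $G:=S_N\times S_N$ acts on $\Omega^N\times\Omega^N$.
Its sign character is $\sgn(\sigma,\tau)=\sgn(\sigma)\sgn(\tau)$, and we write $G^+$ for the kernel of this
character.
If a real continuous function is alternating under $G$, then $G$ permutes its nodal domains.
We identify an integral operator on $\calF$ with its alternating kernel.
For self-adjoint operators, $A\succeq B$ means that $A-B$ is positive semidefinite.

\begin{theorem}\label{Th:kernel}
 Let $A(X,Y)$ be a real alternating function on $\Omega^N\times\Omega^N$ that is $V$-smooth for some
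 $G$-invariant Coulombic potential $V$.
 Suppose that $A$ is the kernel of a bounded operator on $\calF$, and that
 \begin{equation}\label{Eq:dominate}
    A\ \succeq\ e^{-th}Be^{-th}
 \end{equation}
 for some $t>0$ and some bounded injective operator $B\succeq 0$ on $\calF$.
 \begin{enumerate}
  \item For every $X_0\in\Omega^N$, the function $A$ vanishes at $(X_0,X_0)$ to order exactly $2\delta(X_0)$.
  \item We have $A(X,X)>0$ for all $X\in\Conf$.
        These points $(X,X)$ lie in a single nodal domain of $A$, and this domain is invariant under $G^+$.
 \end{enumerate}
\end{theorem}

\begin{proof}
 Let $g\in\calF$ and set $f:=e^{-th}B^{1/2}g\in\calD$.
 For $\phi\in\calF$, the Cauchy--Schwarz inequality and~\eqref{Eq:dominate} give
\[
   |\langle\phi,f\rangle|^2\ \leq\ \|g\|^2\,\|B^{1/2}e^{-th}\phi\|^2\ \leq\ \|g\|^2\,\langle\phi,A\phi\rangle\,.
\]
 The outer terms make sense for any $\phi\in L^2(\Omega^N)$ and depend only on its alternating part.
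 Both $f$ and $A$ are continuous, so letting $\phi$ tend to a point mass gives
 \begin{equation}\label{Eq:pointwise}
    |f(X)|^2\ \leq\ \|g\|^2A(X,X)\qquad\mbox{for all }X\in\Omega^N\,.
 \end{equation}

 Fix $X_0$, and write $\delta=\delta(X_0)$ and $\calA=\calA(X_0)$.
 The stabilizer of $(X_0,X_0)$ in $G$ is $\Gamma\times\Gamma$.
 Its alternating polynomials of least degree have degree $2\delta$ and form the space $\calA\otimes\calA$.
 By Lemma~\ref{L:leading} there is a real $Q\in\calA\otimes\calA$ such that, as $\eps\to0^+$,
 \begin{equation}\label{Eq:expansion}
    A(X_0+\eps\xi,\,X_0+\eps\eta)\ =\ \eps^{2\delta}Q(\xi,\eta)\ +\ O(\eps^{2\delta+1/2})\,,
 \end{equation}
 uniformly for $\xi$ and $\eta$ in bounded sets.

 As $B$ is injective, $B^{1/2}$ has dense image, so the functions $f$ above form a dense subspace of $\calD$.
 By Lemma~\ref{L:onto} their leading terms form a dense subspace of the finite-dimensional space $\calA$, which
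 must be all of $\calA$.
 Given $P\in\calA$, choose $f$ with $\lead(f)=P$.
 Put $X=X_0+\eps\xi$ in~\eqref{Eq:pointwise}, divide by $\eps^{2\delta}$, and let $\eps\to 0$ to obtain
 $|P(\xi)|^2\leq\|g\|^2Q(\xi,\xi)$.
 Therefore
 \begin{equation}\label{Eq:Qpositive}
    Q(\xi,\xi)\ >\ 0\qquad\mbox{whenever $P(\xi)\neq 0$ for some $P\in\calA$}\,.
 \end{equation}
 This proves (1).
 When $X_0\in\Conf$ it says that $A(X_0,X_0)>0$.

 Since $\Conf$ is connected, the points $(X,X)$ for $X\in\Conf$ lie in one nodal domain $D$.
 An element of $G$ that sends some point of $D$ into $D$ preserves $D$.
 Thus $D$ is preserved by $(\sigma,\sigma)$ for every $\sigma\in S_N$.
 When $N=2$ these elements form $G^+$, and we are done.

 Suppose that $N\geq 3$, and take $X_0=(a,a,a,a_4,\dotsc,a_N)$ with $a,a_4,\dotsc,a_N$ distinct points of
 $\Omega$.
 Then $\Gamma=S_3$.
 The alternating polynomials in $\xi_1,\xi_2,\xi_3\in\RR^d$ are spanned by the determinants $\det(m_j(\xi_i))$,
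 where $m_1,m_2,m_3$ are distinct monomials.
 As $d\geq 2$, the least degree occurs for the monomial $1$ and two coordinates.
 Hence $\delta=2$, and $\calA$ is spanned by the components of
\[
    (\xi_2-\xi_1)\wedge(\xi_3-\xi_1)\ \in\ \wedge^2\RR^d\,.
\]
 For $0\leq\theta\leq 2\pi/3$, define $\xi(\theta)$ by $\xi_j(\theta):=0$ for $j>3$ and
\[
   \xi_j(\theta)\ :=\ \bigl(\cos(\theta+\tfrac{2\pi j}{3}),\ \sin(\theta+\tfrac{2\pi j}{3}),\ 0,\dotsc,0\bigr)
   \qquad\mbox{for }j=1,2,3\,.
\]
 This rotates an equilateral triangle in its own plane, so the bivector above is constant and nonzero.
 By~\eqref{Eq:Qpositive},
\[
    Q(\xi(\theta),\xi(0))\ =\ Q(\xi(0),\xi(0))\ >\ 0\,.
\]
 By~\eqref{Eq:expansion}, $A$ is positive along the path $(X_0+\eps\xi(\theta),X_0+\eps\xi(0))$ when $\eps$ is
 small.
 This path starts at a point $(X,X)$ with $X\in\Conf$ and ends at $(\tau X,X)$, where $\tau$ is a $3$-cycle.
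 Thus $(\tau,1)$ preserves $D$.
 Its conjugates by the elements $(\sigma,\sigma)$ generate all $(\pi,1)$ with $\pi$ even.
 Together with the elements $(\sigma,\sigma)$, these generate $G^+$.
\end{proof}

To exclude other nodal domains we will use the following standard fact.

\begin{lemma}\label{L:cut}
 Let $\phi$ be a real continuous function of class $H^1_{\rm loc}$ on an open set, and let $O$ be a union of its
 nodal domains.
 Then $\one_O\phi$ is of class $H^1_{\rm loc}$, with gradient $\one_O\nabla\phi$.
 If $\phi$ is in the domain of the quadratic form $q$ of a Schr\"odinger operator as above, then so is
 $\one_O\phi$, and $q(\one_O\phi,\phi)=q(\one_O\phi,\one_O\phi)$.
\end{lemma}

\begin{proof}
 For $\eps>0$, set $\phi_\eps:=\sgn(\phi)\max(|\phi|-\eps,0)$.
 Near any point, $\one_O\phi_\eps$ equals either $\phi_\eps$ or $0$.
 It therefore has gradient $\one_{O\cap\{|\phi|>\eps\}}\nabla\phi$, and we may let $\eps\to 0$.
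 The last statement follows because a function in $H^1$ that is dominated in absolute value by a function in
 $H^1_0$ lies in $H^1_0$.
\end{proof}

\section{Ground states of paired fermions}\label{S:ground}

We now take two species of $N$ fermions, each described by the operator $h$ of Subsection~\ref{SS:one}.
Let $w$ be a real even measurable function on $M$ that satisfies the bound~\eqref{Eq:pair}, and set
 \begin{equation}\label{Eq:H}
   H\ :=\ -\Delta+U(X)+U(Y)-W(X,Y)\,,\qquad
   W(X,Y)\ :=\ \sum_{i,j=1}^N w(x_i-y_j)\,.
 \end{equation}
We define $H$ on $L^2(\Omega^N\times\Omega^N)$ by its quadratic form, as we did $h$.
Proposition~\ref{P:known}(1) also holds for $H$, so its eigenfunctions are bounded.
Let $\lambda$ be the bottom of the spectrum of $H$ on the space $\calF\otimes\calF$ of alternating functions.
A \demph{ground state} is an eigenfunction in $\calF\otimes\calF$ with eigenvalue $\lambda$.
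We assume throughout this section that one exists.
This is automatic if $\Omega$ is bounded or if $v$ tends to $+\infty$ at infinity.

\subsection{Attractions of positive type}

The function $w$ has \demph{positive type} if, as a distribution,
\[
    w(x)\ =\ \int e^{ik\cdot x}\,d\mu(k)
\]
for a positive tempered measure $\mu$.
When $M$ is a torus, $\mu$ is supported on the dual lattice.
As $w$ is even, so is $\mu$.
Set
\[
    e_k(X)\ :=\ e^{ik\cdot x_1}+\dotsb+e^{ik\cdot x_N}\,.
\]
We say that $w$ is \demph{separating} if the functions $e_k$ for $k\in\supp\mu$ separate the orbits of $S_N$ on
$\Conf$.

\begin{lemma}\label{L:separating}
 A function $w$ of positive type is separating if $M=\RR^d$ and $w$ is radial and not constant, or if $M$ is a
 torus and $\mu(\{k\})>0$ for every nonzero $k$ in the dual lattice.
\end{lemma}

\begin{proof}
 Suppose that $e_k(X)=e_k(X')$ for $k\in\supp\mu$.
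 Write the difference as a finite sum $F(k)=\sum c_ae^{ik\cdot a}$ over distinct points $a$, with each
 $c_a\neq 0$.
 We must show that this sum is empty.
 On a torus this holds because $F(0)=N-N=0$, so that all Fourier coefficients of $\sum c_a\delta_a$ vanish.

 On $\RR^d$, the support of $\mu$ contains a sphere of some radius $\kappa>0$ centered at the origin.
 Choose orthonormal vectors $p,p'$ such that the numbers $p\cdot a$ are distinct.
 The entire function $\theta\mapsto F(\kappa p\sin\theta+\kappa p'\cos\theta)$ vanishes for real $\theta$, and
 therefore identically.
 At $\theta=-is$, its terms have absolute values $|c_a|\exp(\kappa\,(p\cdot a)\sinh s)$.
 If there were any terms, one of them would dominate the others as $s\to+\infty$.
\end{proof}

Positive superpositions of Gaussians have positive type in every dimension.
Among these are
\[
   e^{-|x|^2}\,,\qquad \frac{1}{|x|}\,,\qquad \frac{e^{-|x|}}{|x|}\,,\qquad
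   \frac{1}{\sqrt{1+|x|^2}}\,,\qquad \frac{1}{\cosh^2|x|}\,,
\]
together with their dilates and positive multiples.
The fourth is the attraction between the layers of an electron--hole bilayer, and the fifth is the attraction
used in~\cite{CCPS}.
On a torus, Lemma~\ref{L:separating} applies to the periodizations of those that are integrable, and to the
periodic Coulomb potential.

\subsection{The ground state is a positive operator}

We regard $\calF\otimes\calF$ as the space of Hilbert--Schmidt operators on $\calF$, with inner product
$\langle A,A'\rangle=\operatorname{tr}(A^*A')$.
The positive operators form a closed cone, and any two have a nonnegative inner product.
The next two lemmas adapt Lieb's argument~\cite{Lieb} to the continuum.
The use of an invariant cone to prove that a ground state is unique follows Faris~\cite{Faris}.
Set $d\mu_\eps:=e^{-\eps|k|^2}d\mu$, which is a finite measure for $\eps>0$.

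\begin{lemma}\label{L:Dyson}
 Suppose that $w$ has positive type.
 If $A\in\calF\otimes\calF$ is positive and $t>0$, then
 \begin{equation}\label{Eq:Dyson}
   e^{-tH}(A)\ \succeq\ e^{-th}Ae^{-th}\ +\ \int_0^t\!\!\int T_{s,k}\,A\,T_{s,k}^*\;d\mu_1(k)\,ds\,,
 \end{equation}
 where $T_{s,k}:=e^{-(t-s)h}\,e_k\,e^{-sh}$ and $e_k$ acts on $\calF$ by multiplication.
\end{lemma}

\begin{proof}
 Let $w_\eps(x):=\int e^{ik\cdot x}d\mu_\eps(k)$, the convolution of $w$ with the heat kernel of $M$.
 Define $W_\eps$ and $H_\eps$ by~\eqref{Eq:H} with $w_\eps$ in place of $w$, and let $H_{\rm f}$ be the
 operator with $w=0$.
 As the kernel of $e^{-th}$ is real and symmetric, $e^{-tH_{\rm f}}(A)=e^{-th}Ae^{-th}$.
 As $W_\eps(X,Y)=\int e_k(X)\overline{e_k(Y)}\,d\mu_\eps(k)$, multiplication of kernels by the bounded function
 $W_\eps$ is the map
\[
    A\ \longmapsto\ \int e_k\,A\,e_k^*\;d\mu_\eps(k)\,.
\]
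 Both maps preserve positivity.
 Hence every term is positive in the convergent Dyson expansion of $e^{-tH_\eps}(A)$ in powers of $W_\eps$.
 We keep the first two terms and use that $\mu_\eps\geq\mu_1$ for $\eps\leq 1$.
 This gives~\eqref{Eq:Dyson} with $H_\eps$ in place of $H$.

 It remains to let $\eps\to 0$.
 The functions $w_\eps$ satisfy~\eqref{Eq:pair} with a constant independent of $\eps$, and they converge to $w$
 almost everywhere.
 For large $c$ the resolvents $R_\eps:=(H_\eps+c)^{-1}$ and $R:=(H+c)^{-1}$ are therefore uniformly bounded
 from $L^2$ to $H^1_0$.
 The resolvent identity gives
\[
   \|(R_\eps-R)\psi\|\ \leq\ \bigl\||W_\eps-W|^{1/2}R_\eps\bigr\|\cdot\bigl\||W_\eps-W|^{1/2}R\psi\bigr\|\,.
\]
 The first factor is bounded and the second tends to zero by dominated convergence.
 Thus $e^{-tH_\eps}\to e^{-tH}$ strongly, and~\eqref{Eq:Dyson} follows as the cone is closed.
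\end{proof}

\begin{lemma}\label{L:injective}
 Suppose that $w$ has positive type and is separating.
 Then $\lambda$ is a simple eigenvalue on $\calF\otimes\calF$.
 It has a real eigenfunction $\Psi$ that is a positive injective operator on $\calF$.
\end{lemma}

\begin{proof}
 We first show that a positive ground state $A$ is injective.
 Let $f\in\ker A$.
 Since $e^{-tH}(A)=e^{-t\lambda}A$, the quadratic form of the left side of~\eqref{Eq:Dyson} vanishes at $f$.
 The same is then true of both terms on the right.
 Thus $e^{-th}f\in\ker A$, and by continuity $T_{s,k}^*f\in\ker A$ for all $0\leq s\leq t$ and $k\in\supp\mu$.
 Letting $t\to 0$ gives $e_k^*f\in\ker A$.
 As $e_k^*=e_{-k}$ and $\mu$ is even, the orthogonal projection $\Pi$ onto $\ker A$ commutes with $e^{-th}$ and
 with $e_k$ for $k\in\supp\mu$.

 Let $F$ be a Borel fundamental domain for $S_N$ on $\Conf$.
 Up to a scalar, restriction is a unitary map from $\calF$ to $L^2(F)$.
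 The functions $e_k$ for $k$ in a countable dense subset of $\supp\mu$ separate the points of $F$, so they
 generate its Borel $\sigma$-algebra.
 The von Neumann algebra that they generate is therefore $L^\infty(F)$, which is its own commutant.
 Hence $\Pi$ is multiplication by $\one_S$ for an $S_N$-invariant measurable set $S$.

 Since $\Pi$ commutes with $h$, it preserves the alternating functions in the domain of $q$.
 For $X\in\Conf$ there is an alternating function in $C_c^\infty(\Omega^N)$ that equals $1$ near $X$, so
 $\one_S$ is of class $H^1$ near $X$.
 Such an indicator function has zero gradient.
 As $\Conf$ is connected, $\one_S$ is constant almost everywhere.
 Since $A\neq 0$, we conclude that $\Pi=0$.

 Now let $A$ be a self-adjoint ground state, with positive and negative parts $A_\pm$.
 Then $|A|=A_++A_-$ has the same norm as $A$.
 By Lemma~\ref{L:Dyson}, $e^{-H}$ preserves positivity, and so
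\[
   \langle |A|,e^{-H}(|A|)\rangle\ -\ \langle A,e^{-H}(A)\rangle\ =\ 4\langle A_+,e^{-H}(A_-)\rangle\ \geq\ 0\,.
\]
 Thus $|A|$ is a ground state, and each of $A_\pm$ is either zero or a positive ground state.
 Since $A_+A_-=0$, they are not both injective.
 It follows that one of $\pm A$ is positive and injective.

 Two positive injective operators cannot be orthogonal, so the self-adjoint ground states span a real line.
 The operator $H$ commutes with $A\mapsto A^*$, because its potential is real and symmetric in $X$ and $Y$.
 Hence $\lambda$ is simple.
 If $\Psi$ is a positive ground state, then the complex conjugate kernel is a positive ground state with the same
 norm, and so $\Psi$ is real.
\end{proof}

\subsection{Two nodal domains}

\begin{theorem}\label{Th:main}
 Let $d\geq 2$ and $N\geq 2$, and let $H$ be the operator~$\eqref{Eq:H}$, where $w$ has positive type and is
 separating.
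 Then the ground state $\Psi$ is unique up to a scalar, and when it is taken to be real it has exactly two nodal
 domains.
 At each point $(X_0,X_0)$ it vanishes to order exactly $2\delta(X_0)$.
\end{theorem}

\begin{proof}
 Let $\Psi$ be as in Lemma~\ref{L:injective}.
 It is bounded and $H\Psi=\lambda\Psi$, so it is $V$-smooth for the potential $V$ of $H$, which is Coulombic and
 $G$-invariant.
 Lemma~\ref{L:Dyson} with $t=1$ gives
\[
    \Psi\ =\ e^\lambda e^{-H}(\Psi)\ \succeq\ e^{-h}\,(e^\lambda\Psi)\,e^{-h}\,.
\]
 Thus Theorem~\ref{Th:kernel} applies with $B=e^\lambda\Psi$.
 It gives the order of vanishing and a nodal domain $D$, invariant under $G^+$, on which $\Psi>0$.
 The orbit of $D$ under $G$ consists of $D$ and one other nodal domain $D'$, on which $\Psi<0$.

 We finish with Ceperley's tiling argument~\cite{Cep}.
 Set $\Psi':=\one_{D\cup D'}\Psi$, which is alternating and nonzero.
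 By Lemma~\ref{L:cut} it is in the domain of the quadratic form $q_H$ of $H$, and
\[
    q_H(\Psi',\Psi')\ =\ q_H(\Psi',\Psi)\ =\ \lambda\langle\Psi',\Psi\rangle\ =\ \lambda\|\Psi'\|^2\,.
\]
 Hence $\Psi'$ is a ground state.
 By uniqueness $\Psi'=\Psi$, so there are no other nodal domains.
\end{proof}

Taking $u=w=c/|x|$ with $c>0$, we see that the ground state of $N$ electrons and $N$ holes of equal mass, each
species spin-polarized and both in the same external potential, has two nodal domains.
For radial attractions of positive type, the theorem leaves only the case of no interaction.

\begin{corollary}\label{C:radial}
 Suppose that $M=\RR^d$ and that $w$ is radial and of positive type.
 Every real ground state of $H$ has exactly two nodal domains if and only if $w$ is not constant.
\end{corollary}

\begin{proof}
 If $w$ is not constant, apply Lemma~\ref{L:separating} and Theorem~\ref{Th:main}.
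 If $w$ is constant, then $H$ has a ground state $f(X)f(Y)$, where $f\in\calF$ is a real ground state of $h$.
 Since $f$ takes both signs, this product has at least four nodal domains.
\end{proof}

\begin{remark}\label{R:strip}
 When $w$ is not radial, it is not enough that it be nonconstant.
 Let $\Omega=(0,1)\times(0,\eps)$ and $u=v=0$, and let $w(s,s')=e^{-s^2}$, which has positive type.
 The variables separate.
 For small $\eps$, every particle in a ground state occupies the lowest transverse mode, as any other mode costs
 at least $3\pi^2/\eps^2$ more.
 A ground state is then a positive symmetric function of the second coordinates times an alternating function of
 the first coordinates.
 It vanishes whenever two particles of one species have the same first coordinate, so it has at least $(N!)^2$
 nodal domains.
\end{remark}

\section{Density matrices}\label{S:density}

Path integral Monte Carlo methods use the nodes of the thermal density matrix in place of those of a ground
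state~\cite{Cep}.
For $N$ spin-polarized fermions with Hamiltonian $h$, the \demph{density matrix} at inverse temperature $\beta$
is the kernel of $e^{-\beta h}$ on $\calF$,
\[
    \rho(\beta,X,Y)\ =\ \frac{1}{N!}\sum_{\sigma\in S_N}\sgn(\sigma)\,K_\beta(\sigma X,Y)\,.
\]
Ceperley~\cite{Cep} extended his tiling property to $\rho$, and Mitas~\cite{MitasII} extended to it his
arguments for two nodal domains.
This kernel is positive whatever the sign of the interaction, so Theorem~\ref{Th:kernel} applies also to
spin-polarized electrons in the field of nuclei.
We consider $\rho$ as a function of all of its arguments, and make no claim about the number of nodal domains
when $\beta$ or $Y$ is fixed.

\begin{theorem}\label{Th:density}
 Let $d\geq 2$ and $N\geq 2$.
 For every potential~$\eqref{Eq:U}$, the function $\rho$ has exactly two nodal domains in
 $(0,\infty)\times\Omega^N\times\Omega^N$.
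\end{theorem}

We need the tiling property in the following form.

\begin{lemma}\label{L:tiling}
 Let $Y\in\Conf$ and set $\phi(t,X):=\rho(t,X,Y)$.
 Every nodal domain of $\phi$ in $(0,\infty)\times\Omega^N$ contains a point $(t,\sigma Y)$ with
 $\sigma\in S_N$.
\end{lemma}

\begin{proof}
 Let $B_r$ be the ball of radius $r$ around $Y$, where $r$ is small.
 Consider the Brownian bridge $b$ from $X\in B_r$ to $Y$ in time $t$.
 As $t\to 0$ it stays in $B_{2r}$ with probability tending to $1$, uniformly in $X$.
 Each coordinate of $b(s)$ has variance $2s(t-s)/t$, so the expectation of $\int_0^t\omega(b(s)-Y)\,ds$ is
 $O(\sqrt{t})$ for any Coulomb weight $\omega$.
 By the Feynman--Kac formula, for small $t$ we have
\[
    K_t(X,Y)\ \geq\ \tfrac12(4\pi t)^{-n/2}e^{-r^2/(4t)}\qquad\mbox{for }X\in B_r\,.
\]
 For $\sigma\neq 1$ the distance from $\sigma B_r$ to $Y$ stays bounded below as $r\to 0$.
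 Comparing with the upper bound of Proposition~\ref{P:known}(1), we may choose $r$ and $t_0$ so that $\phi>0$ on
 $(0,t_0)\times B_r$.
 Then $\phi$ has no zeroes on any of the connected sets $(0,t_0)\times\sigma B_r$.

 Suppose that a nodal domain $O$ of $\phi$ meets none of these sets, and let $\psi:=\one_O\phi$.
 The upper bound of Proposition~\ref{P:known}(1) shows that $\|\psi(t,\cdot)\|\to 0$ as $t\to 0$.
 For $t>0$, the function $\phi(t,\cdot)$ is smooth in $t$ with values in the domain of $h$, and
 $\partial_t\phi=-h\phi$.
 We apply Lemma~\ref{L:cut} both in space-time and at fixed $t$ to obtain
\[
   \frac12\,\frac{d}{dt}\|\psi\|^2\ =\ \langle\psi,\partial_t\phi\rangle\ =\ -q(\psi,\phi)\ =\ -q(\psi,\psi)
   \ \leq\ 0\,.
\]
 Thus $\psi=0$, which is impossible.
 Hence $O$ meets, and therefore contains, one of the sets $(0,t_0)\times\sigma B_r$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Th:density}$]
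 Fix $\beta$, and let $V=U(X)+U(Y)$.
 Applying $-\Delta+V$ to $\rho(\beta,\cdot,\cdot)$ a total of $j$ times gives the kernel of
 $(2h)^je^{-\beta h}$ on $\calF$.
 This kernel is bounded, as $e^{-\beta h/3}$ is bounded from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$.
 Thus $\rho(\beta,\cdot,\cdot)$ is $V$-smooth, and it satisfies~\eqref{Eq:dominate} with $t=\beta/2$ and $B$ the
 identity.

 By Theorem~\ref{Th:kernel}, $\rho$ is positive on the connected set of points $(\beta,Y,Y)$ with $\beta>0$ and
 $Y\in\Conf$, and the nodal domain $D$ containing this set is invariant under $G^+$.
 Its orbit under $G$ has two elements.
 If $\rho(\beta,X,Y)\neq 0$, then $Y\in\Conf$, since $\rho$ is alternating.
 By Lemma~\ref{L:tiling}, the nodal domain containing $(\beta,X,Y)$ also contains some point $(t,\sigma Y,Y)$,
 and so it belongs to the orbit of $D$.
\end{proof}

\end{document}
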